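\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath,amsfonts}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\veps{\varepsilon}
\def\wh{\widehat}
\DeclareMathOperator{\aut}{\sf Aut}
\DeclareMathOperator{\supp}{\sf Supp}
\newcommand{\sg}[1]{\langle {#1}\rangle}
\newcommand{\New}[1]{{\it #1}}

\begin{document}
\title{On symmetric conference matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Symmetric conference matrices of orders $5m^2+1$ and $17m^2+1$ are shown to exist whenever $m$ is an odd square or three times an odd square. Mathon's orders $q^2(q+2)+1$ are extended to $q^{2j}(q+2)+1$ and to further series. This decides the open orders $154$, $406$ and $834$.
\end{abstract}
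\maketitle

\section{Introduction}

If a symmetric conference matrix of order $v+1>2$ exists (see Section 2 for the definitions), then $v\equiv 1\pmod 4$ and $v$ is a sum of two squares \cite{lintseidel}. No other obstruction is known, but constructions are scarce. Besides the prime powers $v$ treated by Paley, there are the perfect powers of Belevitch and Turyn \cite{turyn71}, the squares $n^4$ and $9n^4$ of Polhill \cite{polhill}, the series $v=q^2(q+2)$ of Mathon \cite{mathon} and the series $v=5\cdot 9^{2t+1}$ of Seberry and Whiteman \cite{sw}. The recent survey \cite{survey} also records the sporadic orders $66$, $86$ and $118$. The two smallest admissible orders left undecided by these results are $146$ and $154$.

One of our ingredients parallels Muzychuk's construction of skew Hadamard difference sets \cite{muzychuk}. He found a group whose orbits have a character table governed by the block $qI-J$. As a result the orbits may be given arbitrary signs with sum $\pm1$, and the error term is absorbed by one small orbit. The same matrix occurs for a group of shears of the plane $\F_{q^2}^2$ (Section 3). We use it to build four sign functions which have disjoint spectra and are permuted cyclically by an automorphism. The automorphism allows us to use these functions as the blocks of a conference matrix.

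The first main result (Theorem~\ref{main1}) gives symmetric conference matrices of orders $5m^2+1$ and $17m^2+1$ for $m=n^2$ and $m=3n^2$, where $n$ is any odd number. The choice $m=3^{2t+1}$ in the first series is the family of \cite{sw}. The second main result (Theorem~\ref{main2}) replaces $q^2$ in Mathon's theorem by an arbitrary even power of $q$, and replaces $q+2$ by numbers of the form $w(q+1)+1$. The smallest new orders are $154$, $406$, $834$ and $1378$. In particular, there exist strongly regular graphs with parameters
$$(153,76,37,38),\qquad (405,202,100,101),\qquad (833,416,207,208).$$
The order $146$ and the general existence problem remain open.

The shape of our block matrix is due to Mathon, and the use of sets of mutually annihilating blocks is due to Seberry and Whiteman. In those papers the blocks are arranged along a matching; here they are arranged along a weighing matrix. Quadruples of sign functions with disjoint spectra are familiar from the work on Hadamard difference sets by Turyn \cite{turyn84}, Xia \cite{xia}, Wilson and Xiang \cite{wilsonxiang}, Chen \cite{chen}, and Momihara and Xiang \cite{mx}. Our product formulas are variants of Turyn's. Since we need the additional automorphism, we construct all these ingredients from scratch.

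\section{Preliminaries}

We write $I$ and $J$ for the identity and all-one matrices, and $1_X$ for the indicator function of a set $X$. The quadratic character of a finite field of odd order is denoted by $\eta$, with $\eta(0)=0$.

\subsection{Cores}
A \New{symmetric conference matrix} of order $v+1$ is a symmetric matrix with zero diagonal and all other entries $\pm1$, whose square is $vI$. A \New{core} of order $v$ is a symmetric $v\times v$ matrix $C$ with zero diagonal and all other entries $\pm1$ such that
$$CJ=0,\qquad C^2=vI-J.$$
Bordering a core by a row and a column of ones, with $0$ in the corner, gives a symmetric conference matrix of order $v+1$. The positive entries of a core define a strongly regular graph with parameters $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$. If $v\equiv1\pmod 4$ is a prime power, then $C(x,y)=\eta(y-x)$, $x,y\in\F_v$, is the \New{Paley core}.

\subsection{Functions on abelian groups}
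Let $W$ be an additive abelian group of order $m^2$. Its character group $\wh W$ will also be written additively, so that $0$ is the principal character. For $f:W\to\C$ and $\tau\in\aut(W)$ we put
$$\wh f(\xi):=\frac1m\sum_{a\in W}f(a)\xi(a),\qquad f^\tau:=f\circ\tau.$$
Then $\wh{f^\tau}(\xi)=\wh f(\xi\circ\tau^{-1})$. On a direct product we have $\wh{f_1\otimes f_2}=\wh{f_1}\otimes\wh{f_2}$. A function is \New{even} if $f(-a)=f(a)$ for all $a$.

\begin{df}\label{system}
Let $s$ be even. An \New{$s$-system} on $W$ consists of $\tau\in\aut(W)$ and two functions $A,D$ on $W$ with the following properties.
\begin{itemize}
\item[(S1)] $A$ takes the values $\pm1$, and $\wh A(0)=1$.
\item[(S2)] At each $\xi\neq0$ exactly one of the transforms of $A,A^\tau,\dots,A^{\tau^{s-1}}$ is non-zero, and its absolute value is $\sqrt s$.
\item[(S3)] $D$ is even and $D^\tau=-D$. Both $D$ and $\wh D$ vanish at $0$ and take the values $\pm1$ elsewhere.
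\end{itemize}
\end{df}

Suppose that $W=\F_r^2$ with $r$ odd. We fix a non-principal additive character $\psi$ of $\F_r$, put $\sg{(x,y),(x',y')}:=xy'-yx'$, and identify $z\in W$ with the character $a\mapsto\psi(\sg{z,a})$. For an invertible $\F_r$-linear map $\tau$ we then have
\begin{equation}\label{linear}
\wh{f^\tau}(z)=\wh f\bigl((\det\tau)^{-1}\tau z\bigr).
\end{equation}
The Gauss sum $g:=\sum_t\eta(t)\psi(t)$ satisfies $g^2=\eta(-1)r$ and $\sum_t\eta(t)\psi(ct)=\eta(c)g$.

By a \New{line} we mean a one-dimensional subspace. Each line $L$ satisfies $\wh{1_L}=1_L$. Given an odd number of lines, choose signs $\veps_L=\pm1$ with sum $1$ and call $e=\sum_L\veps_L1_L$ a \New{balanced sum} of these lines. It equals $\pm1$ on their union and vanishes elsewhere. Moreover $e(0)=1$ and $\wh e=e$.

\section{A group of shears and its character table}

In this section $q$ is an odd prime power, $Q=q^2$, $W=\F_Q^2$, and $\nu$ is a non-square of $\F_Q$. All elements of $\F_q^*$ are squares in $\F_Q$. In particular $\eta(-1)=1$ and $g=\pm q$.

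Consider the group generated by the non-zero square scalars and the shears $(x,y)\mapsto(x+ty,y)$, $t\in\F_q$. Its non-zero orbits are the sets
$$O_c:=\{(x,y)\,|\,\eta(y)=1,\ x/y\in c\}\quad(c\in\F_Q/\F_q),\qquad O_\bullet:=\{(x,0)\,|\,\eta(x)=1\}$$
and their multiples by $\nu$. For each index $i$ put $\varphi_i:=1_{O_i}-1_{\nu O_i}$. We call a function $f$ \New{homogeneous} if $f(ta)=\eta(t)f(a)$ for all $t\in\F_Q$ and $a\in W$. All $\varphi_i$ are homogeneous.

\begin{prop}\label{table}
We have $\wh{\varphi_j}=\frac gQ\sum_iT_{ij}\varphi_i$, where
$$T=\left(\begin{array}{c|c} qI-J&{\bf 1}^t\\ \hline q{\bf 1}&0\end{array}\right).$$
Here ${\bf 1}$ is the all-one row of length $q$, and the last row and column correspond to $\bullet$.
\end{prop}
\begin{proof}
The set $P:=\{(\theta,1)\,|\,\theta\in\F_Q\}\cup\{(1,0)\}$ contains one generator of each line. For a homogeneous $f$, summation along the lines gives
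$$\wh f(z)=\frac gQ\sum_{a\in P}f(a)\eta(\sg{z,a}).$$
So $\wh f$ is homogeneous, and it is enough to evaluate the sum for $f=\varphi_j$ and $z\in P$.

{\sc Case A.} $z=(\theta,1)$, $j=c$. The sum is that of $\eta$ over the coset $\theta-c$ of $\F_q$. If $\theta\in c$, it equals $q-1$. The other $q-1$ cosets are permuted transitively by $\F_q^*$, so they have equal sums. Since $\eta$ sums to zero over $\F_Q$, each of these sums is $-1$.

{\sc Case B.} $z=(\theta,1)$, $j=\bullet$. The sum is $\eta(-1)=1$.

{\sc Case C.} $z=(1,0)$. The sum is $q$ for $j=c$ and $0$ for $j=\bullet$.
\end{proof}

Up to scalar factors of its blocks, $T$ is the matrix $T'$ of \cite[Section 5]{muzychuk} with the index $\infty$ deleted. We draw the same conclusion from it. The functions obtained are the well-known $\pm1$-eigenvectors of the Paley conference matrix of order $q^2+1$.

\begin{prop}\label{eigen}
Let $\veps:\F_Q/\F_q\to\{\pm1\}$ have sum $1$, and put $u:=\sum_c\veps(c)\varphi_c+\varphi_\bullet$. Then $u$ is homogeneous, takes the values $\pm1$ on $W\setminus\{0\}$, and satisfies $\wh u=\kappa u$, where $\kappa=g/q=\pm1$.
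\end{prop}
\begin{proof}
The matrix $T$ maps the column $(\veps,1)^t$ to $(q\veps-{\bf 1}+{\bf 1},\,q)^t=q(\veps,1)^t$.
\end{proof}

\section{Construction of systems}

\subsection{The case $s=4$}
\begin{df}
Let $\tau\in\aut(W)$, and let $E,G:W\to\{0,\pm1\}$ be even functions. We call $(E,G)$ a \New{$\tau$-pair} if there are partitions $W\setminus\{0\}=X\cup Y$ and $\wh W\setminus\{0\}=X^*\cup Y^*$, the two parts of each being interchanged by $\tau$, such that
\begin{itemize}
\item[(P1)] $E^{\tau^2}=E$ and $G^{\tau^2}=-G$;
\item[(P2)] $\supp E=X\cup\{0\}$ and $\supp G=Y$;
\item[(P3)] $\wh E$ and $\wh G$ take values in $\{0,\pm1\}$, $\wh E(0)=1$, $\supp\wh E=X^*\cup\{0\}$ and $\supp\wh G=X^*$.
\end{itemize}
\end{df}

\begin{prop}\label{pairsystem}
If $(E,G)$ is a $\tau$-pair, then $\tau$, $A:=E+G$ and $D:=E-E^\tau$ form a $4$-system.
\end{prop}
\begin{proof}
Condition (S1) follows from (P2) and (P3). By (P1) the four functions in (S2) are $E\pm G$ and $E^\tau\pm G^\tau$. At a point of $X^*$ one of $\wh E\pm\wh G$ is $\pm2$ and the other is $0$, while the transforms of $E^\tau$ and $G^\tau$ vanish. At a point of $Y^*$ the roles are reversed. This proves (S2).

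The supports of $E$ and $E^\tau$ cover $W$ and meet only at $0$, where the two functions agree. The same holds for their transforms. Together with $E^{\tau^2}=E$ this gives (S3).
\end{proof}

\begin{prop}\label{pairs}
The following groups carry a $\tau$-pair for a suitable $\tau$:
\begin{enumerate}
\item the additive group of $\F_9$;
\item the group $\F_Q^2$, where $Q=q^2$ and $q$ is an odd prime power;
\item the direct product of two groups each of which carries such a pair.
\end{enumerate}
\end{prop}
\begin{proof}
{\sc Part (1).} Let $\tau$ be multiplication by a primitive element $\gamma$. It permutes the four subgroups $L_i:=\gamma^i\F_3$ cyclically, and does the same to their annihilators $L_i^\perp$. Put
$$E:=1-1_{L_0}-1_{L_2},\qquad G:=1_{L_2}-1_{L_0}.$$
Then $\wh E=3\cdot1_{\{0\}}-1_{L_0^\perp}-1_{L_2^\perp}$ and $\wh G=1_{L_2^\perp}-1_{L_0^\perp}$. So the conditions hold with $X=(L_1\cup L_3)\setminus\{0\}$ and $X^*=(L_0^\perp\cup L_2^\perp)\setminus\{0\}$.

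{\sc Part (2).} Put $\tau(x,y):=(\nu y,x)$. Then $\tau^2$ is the scalar $\nu$, and $\det\tau=-\nu$ is a non-square. Take $u$ from Proposition~\ref{eigen}. By homogeneity and \eqref{linear},
$$u^{\tau^2}=-u,\qquad \wh{u^\tau}=-\kappa u^\tau.$$
Let $X$ and $Y$ be the sets of non-zero vectors on which $uu^\tau$ equals $-1$ and $1$, respectively. Both are unions of lines with $0$ removed. Since $(uu^\tau)^\tau=-uu^\tau$, they are interchanged by $\tau$. Hence $X$ involves $(Q+1)/2$ lines, which is an odd number.

Let $E$ be a balanced sum of these lines, and put $G:=(u+u^\tau)/2$. Both functions are even, and (P1) and (P2) hold. Moreover $\wh E=E$, and $\wh G=\kappa(u-u^\tau)/2$ is $\pm1$ on $X$ and zero elsewhere. So (P3) holds with $X^*=X$. By \eqref{linear}, the action of $\tau$ on characters also interchanges $X$ and $Y$.

{\sc Part (3).} Let $(E_i,G_i)$ be a $\tau_i$-pair on $W_i$ for $i=1,2$. Put $\tau:=\tau_1\times\tau_2$ and
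$$E:=E_1\otimes E_2+G_1\otimes G_2^{\tau_2},\qquad G:=E_1\otimes G_2+G_1\otimes E_2^{\tau_2}.$$
These functions are even and satisfy (P1). Write $X_i^0$ for $X_i\cup\{0\}$, and similarly for the other sets. The supports of the four summands and of their transforms are as follows.
$$
\begin{array}{|c|c|c|c|c|}
\hline
f&E_1\otimes E_2&G_1\otimes G_2^{\tau_2}&E_1\otimes G_2&G_1\otimes E_2^{\tau_2}\\
\hline
\supp f&X_1^0\times X_2^0&Y_1\times X_2&X_1^0\times Y_2&Y_1\times Y_2^0\\
\hline
\supp\wh f&X_1^{*0}\times X_2^{*0}&X_1^*\times Y_2^*&X_1^{*0}\times X_2^*&X_1^*\times Y_2^{*0}\\
\hline
\end{array}
$$
In each row the first two sets are disjoint, and so are the last two. Therefore (P2) and (P3) hold with
$$X=(W_1\times X_2)\cup(X_1\times\{0\}),\qquad X^*=(X_1^*\times\wh{W_2})\cup(\{0\}\times X_2^*).$$
The map $\tau$ interchanges each of these sets with its complement among the non-zero elements.
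\end{proof}

\begin{thm}\label{four}
Let $m>1$ be of the form $n^2$ or $3n^2$ with $n$ odd. Then some abelian group of order $m^2$ carries a $4$-system.
\end{thm}
\begin{proof}
Take one factor $\F_{p^2}^2$ for each prime factor $p$ of $n$, counted with multiplicity, and one factor $\F_9$ if $m=3n^2$. Now apply Propositions~\ref{pairs} and~\ref{pairsystem}.
\end{proof}

\subsection{The case $s=q+1$}
\begin{thm}\label{qplusone}
Let $q\equiv3\pmod4$ be a prime power and let $j\geq1$. Then $W_j:=(\F_q^2)^j$ carries a $(q+1)$-system.
\end{thm}
\begin{proof}
Now $\eta$ and $g$ refer to $\F_q$, so that $g^2=-q$. Let $L$ be the line $y=0$ of $W_1$. Put $e:=1_L$, and let $e'$ be a balanced sum of the other $q$ lines. Put $h(x,y):=\eta(y)$ and $h'(x,y):=\eta(x)1_L(x,y)$. The supports of $h$ and $h'$ are $W_1\setminus L$ and $L\setminus\{0\}$. Directly from the definition of the transform,
$$\wh e=e,\qquad\wh{e'}=e',\qquad\wh h=gh',\qquad\wh{h'}=g^{-1}h.$$
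Define functions on $W_j=W_{j-1}\times W_1$ by $E_1:=e$, $G_1:=h$ and
$$E_j:=E_{j-1}\otimes e+G_{j-1}\otimes h',\qquad G_j:=E_{j-1}\otimes h+G_{j-1}\otimes e'.$$
Regard an element of $W_j$ as a sequence of $j$ vectors of $W_1$. Let $X_j$ be the set of non-zero sequences whose last non-zero term lies in $L$, and $X_j^*$ the set of those whose first non-zero term lies in $L$. We claim the following.
\begin{itemize}
\item[(a)] $E_j$ is $\pm1$ on $X_j\cup\{0\}$ and zero elsewhere. $G_j$ is zero on this set and $\pm1$ elsewhere.
\item[(b)] $\wh{E_j}$ is $\pm1$ on $X_j^*$, $1$ at $0$, and zero elsewhere. $\wh{G_j}$ is $\pm g$ on $X_j^*$ and zero elsewhere.
\item[(c)] $E_j(ta)=E_j(a)$ and $G_j(ta)=\eta(t)G_j(a)$ for $t\in\F_q^*$.
\end{itemize}
These are clear for $j=1$, and (c) passes from $j-1$ to $j$ at once. Let $Y_{j-1}$ be the support of $G_{j-1}$. The two summands of $E_j$ have the disjoint supports $(X_{j-1}\cup\{0\})\times L$ and $Y_{j-1}\times(L\setminus\{0\})$, whose union is $X_j\cup\{0\}$. The two summands of $G_j$ have the supports $(X_{j-1}\cup\{0\})\times(W_1\setminus L)$ and $Y_{j-1}\times((W_1\setminus L)\cup\{0\})$, which partition the rest of $W_j$. This gives (a). Further,
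$$\wh{E_j}=\wh{E_{j-1}}\otimes e+g^{-1}\wh{G_{j-1}}\otimes h,\qquad
\wh{G_j}=g\,\wh{E_{j-1}}\otimes h'+\wh{G_{j-1}}\otimes e'.$$
In each formula the two summands have disjoint supports. Their union is $X_j^*\cup\{0\}$ in the first formula and $X_j^*$ in the second. This gives (b).

Identify $W_1$ with $\F_{q^2}$, and let $\tau$ multiply every term of a sequence by a fixed primitive element. It permutes the $q+1$ lines of $W_1$ cyclically, and $\tau^{q+1}$ is a scalar from $\F_q^*$. So the images of $X_j$ under $1,\tau,\dots,\tau^q$ partition $W_j\setminus\{0\}$. By \eqref{linear} the same is true for the images of $X_j^*$ in the character group. Put
$$A:=E_j+G_j,\qquad D:=\sum_{i=0}^q(-1)^iE_j^{\tau^i}.$$
By (a) and (b), $A$ satisfies (S1). Its transform is $\pm1\pm g$ on $X_j^*$ and vanishes at all other non-zero points. Since $|\pm1\pm g|^2=q+1$, condition (S2) holds. As $q+1$ is even, (a) and (b) show that $D$ and $\wh D$ vanish at $0$ and are $\pm1$ elsewhere. By (c), $D$ is even and $D^\tau=-D$.
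\end{proof}

\section{Splittings of cores}

\begin{df}
Let $C$ be a core of order $v=sw+1$ with $s$ even. Suppose that each ordered pair of distinct indices $(x,y)$ has a label $\lambda(x,y)\in\{0,\dots,s-1\}$, and that $\lambda(x,y)+\lambda(y,x)$ is always odd. Define a symmetric matrix $C_\lambda$ of order $sv$ by
$$C_\lambda\bigl((x,i),(y,j)\bigr):=
\begin{cases}
C(x,y)&\text{if }x\neq y,\ \lambda(x,y)=i,\ \lambda(y,x)=j,\\
0&\text{otherwise.}
\end{cases}$$
We call $\lambda$ an \New{$s$-splitting} of $C$ if $C_\lambda^2=wI$.
\end{df}

\begin{prop}\label{matching}
Every core of order $v>1$ has a $(v-1)$-splitting.
\end{prop}
\begin{proof}
Index the core by $\Z_v$, and let $\lambda(x,y)+1$ be the least positive residue of $y-x$. Then $\lambda(x,y)+\lambda(y,x)=v-2$ is odd. The matrix $C_\lambda$ is a symmetric signed permutation matrix, so $C_\lambda^2=I$.
\end{proof}

For Paley cores we use labels which depend only on $y-x$. Write the elements of the group ring of $(\F_v,+)$ as $\sum_d c_dz^d$. For a matrix $Y$ over this ring, let $Y^*$ be its transpose with every $z^d$ replaced by $z^{-d}$.

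\begin{lem}\label{invariant}
Let $v=sw+1\equiv1\pmod4$ be a prime power, with $s$ even. Let $Y$ be a square matrix of size $s/2$ whose entries are sums of terms $\eta(d)z^d$, $d\in\F_v^*$. Assume that each pair $\{d,-d\}$ contributes exactly one term to $Y$, and that $YY^*=wI$. Then the Paley core of order $v$ has an $s$-splitting.
\end{lem}
\begin{proof}
Index the rows of $Y$ by the even labels and the columns by the odd labels. If $\eta(d)z^d$ occurs in position $(i,j)$, put $\lambda(x,x+d):=i$ and $\lambda(x+d,x):=j$ for all $x$. Replacing each $z^d$ by the permutation matrix of the translation by $d$ turns $Y$ into a square real matrix $Z$ with $ZZ^t=wI$, and hence $Z^tZ=wI$. After reordering the indices, $C_\lambda=\left(\begin{smallmatrix}0&Z\\Z^t&0\end{smallmatrix}\right)$.
\end{proof}

\begin{prop}\label{seventeen}
The Paley core of order $17$ has a $4$-splitting and an $8$-splitting.
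\end{prop}
\begin{proof}
The non-zero squares modulo $17$ are $\pm1,\pm2,\pm4,\pm8$. For $s=4$ take
$$Y=\begin{pmatrix}z+z^2&-z^3+z^4\\ z^{-8}-z^{-7}&-z^{-6}-z^{-5}\end{pmatrix}.$$
The exponents represent each pair $\{d,-d\}$ once, and the coefficients are the values of $\eta$. Both diagonal entries of $YY^*$ equal $(2+z+z^{-1})+(2-z-z^{-1})=4$. The entry above the diagonal is
$$(z+z^2)(z^8-z^7)+(z^3-z^4)(z^6+z^5)=(z^{10}-z^8)+(z^8-z^{10})=0.$$
For $s=8$ take the direct sum of the matrices
$$\begin{pmatrix}z&z^2\\-z^3&z^4\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-z^5&-z^6\\-z^7&z^8\end{pmatrix},$$
each of which satisfies $YY^*=2I$. In both cases Lemma~\ref{invariant} applies.
\end{proof}

Recall that a \New{weighing matrix} of order $n$ and weight $w$ is an $n\times n$ matrix $U$ with entries $0,\pm1$ and $UU^t=wI$. We need the following theorem of Wilson \cite{wilson}. For given $k$ and $\ell$, let $v\equiv1\pmod\ell$ be a sufficiently large prime power, and choose a coset $K_{ij}$ of the subgroup of index $\ell$ in $\F_v^*$ for each $1\le i<j\le k$. Then there are $a_1,\dots,a_k\in\F_v$ with $a_j-a_i\in K_{ij}$ for all $i<j$.

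\begin{prop}\label{large}
Assume that a weighing matrix of order $n$ and weight $w$ exists. Then for every sufficiently large prime power $v\equiv1\pmod{4nw}$ the Paley core of order $v$ has a $\frac{v-1}{w}$-splitting.
\end{prop}
\begin{proof}
Let $U$ be the weighing matrix, and let $K$ be the subgroup of index $2nw$ in $\F_v^*$. It contains $-1$ and consists of squares. Half of its cosets consist of squares and half of non-squares. The matrices $U$ and $-U$ together have $nw$ entries $1$ and $nw$ entries $-1$. So we can match the non-zero entries $\sigma U_{ij}$, $\sigma=\pm1$, bijectively with the cosets of $K$, in such a way that each entry is the value of $\eta$ on its coset.

Apply Wilson's theorem with $k=2n$, once for each $\sigma$. It gives elements $a_i^\sigma,b_j^\sigma$ such that $b_j^\sigma-a_i^\sigma$ lies in the coset matched with $\sigma U_{ij}$ whenever $U_{ij}\neq0$. Let $r$ run through a transversal of $\{\pm1\}$ in $K$, and let $Y$ be the direct sum of the matrices
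$$Y_{r,\sigma}:=\Bigl(\sigma U_{ij}\,z^{r(b_j^\sigma-a_i^\sigma)}\Bigr)_{i,j=1}^n.$$
The size of $Y$ is $2n\cdot\frac{v-1}{4nw}=\frac{v-1}{2w}$. Each pair $\{d,-d\}$ contributes exactly one term, and its coefficient is $\eta(d)$. Each $Y_{r,\sigma}$ is obtained from $\sigma U$ by multiplying rows and columns by group elements. Hence $YY^*=wI$, and Lemma~\ref{invariant} applies.
\end{proof}

\section{The conference matrices}

The next theorem combines the two kinds of ingredients.

\begin{thm}\label{product}
If an abelian group of order $m^2$ carries an $s$-system and a core of order $v$ has an $s$-splitting, then there is a core of order $vm^2$.
\end{thm}

\subsection{The blocks}
Let $(\tau,A,D)$ be an $s$-system on $W$. For a real function $f$ on $W$ let $[f]$ be the matrix with entries $f(a-b)$, $a,b\in W$. All such matrices and their transposes commute, and the character $\xi$ is an eigenvector of $[f]$ with eigenvalue $m\overline{\wh f(\xi)}$. By (S3), $[D]$ is a core of order $m^2$.

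Let $\Gamma$ be the permutation matrix with $\Gamma(a,\tau a)=1$, so that $\Gamma[f]\Gamma^{-1}=[f^\tau]$. Put $R:=[A]-\frac1mJ$. Let $\Pi$ be the orthogonal projection onto the span of the non-principal characters at which $\wh A$ is non-zero, and put $\Pi_i:=\Gamma^i\Pi\Gamma^{-i}$. Conditions (S1) and (S2) say that
\begin{equation}\label{R}
R=\Pi R\Pi,\qquad RR^t=R^tR=sm^2\Pi,
\end{equation}
and that $\Pi_0,\dots,\Pi_{s-1}$ are pairwise orthogonal projections with sum $I-m^{-2}J$. For an even label $i$ and an odd label $j$ define
$$R_{ij}:=\Gamma^iR\Gamma^{-j},\qquad R_{ji}:=R_{ij}^t=\Gamma^jR^t\Gamma^{-i}.$$

\begin{prop}\label{blocks}
Let $i+j$ and $j'+k$ be odd. Then
\begin{enumerate}
\item $R_{ij}+\frac1mJ$ has entries $\pm1$, and $R_{ij}J=JR_{ij}=0$;
\item $[D]R_{ij}=-R_{ij}[D]$;
\item $R_{ij}R_{j'k}$ equals $sm^2\,\Gamma^i\Pi\Gamma^{-k}$ if $j=j'$, and is zero otherwise.
\end{enumerate}
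\end{prop}
\begin{proof}
{\sc Part (1).} The matrix $R_{ij}+\frac1mJ$ arises from $[A]$ or $[A]^t$ by permuting rows and columns. By (S1) all its row and column sums are $m$.

{\sc Part (2).} The matrix $[D]$ commutes with $R$ and $R^t$. It anticommutes with $\Gamma$ because $D^\tau=-D$. It remains to use that $i+j$ is odd.

{\sc Part (3).} By \eqref{R} we have $R_{ij}=\Pi_iR_{ij}\Pi_j$, which settles the case $j\neq j'$. If $j=j'$, then $i$ and $k$ have the same parity. The product is then $\Gamma^iRR^t\Gamma^{-k}$ or $\Gamma^iR^tR\Gamma^{-k}$, and \eqref{R} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{product}}
Let $\lambda$ be an $s$-splitting of a core $C$ of order $v=sw+1$. Let $N$ be the $v\times v$ block matrix with zero diagonal blocks and
$$N_{xy}:=C(x,y)\,R_{\lambda(x,y),\lambda(y,x)}\qquad(x\neq y).$$
We claim that
$$M:=I\otimes[D]+\frac1m\,C\otimes J+N$$
is a core. It is symmetric. Its diagonal blocks equal $[D]$, and by Proposition~\ref{blocks}(1) its other blocks have entries $\pm1$. Its row sums vanish, since this is so for $[D]$, $C$ and all $R_{ij}$.

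The second summand of $M$ annihilates the other two from both sides. The first and third summands anticommute by Proposition~\ref{blocks}(2). Therefore
$$M^2=I\otimes(m^2I-J)+(vI-J)\otimes J+N^2.$$
By Proposition~\ref{blocks}(3), an index $y$ contributes to the $(x,x')$ block of $N^2$ only if $\lambda(y,x)=\lambda(y,x')$. Its contribution is then
$$sm^2\,C(x,y)C(y,x')\,\Gamma^{\lambda(x,y)}\Pi\Gamma^{-\lambda(x',y)}.$$
Collecting the terms with $\lambda(x,y)=i$ and $\lambda(x',y)=k$, we obtain
$$(N^2)_{xx'}=sm^2\sum_{i,k}C_\lambda^2\bigl((x,i),(x',k)\bigr)\,\Gamma^i\Pi\Gamma^{-k}.$$
Since $C_\lambda^2=wI$, this is zero for $x\neq x'$. For $x=x'$ it equals $swm^2\sum_i\Pi_i=(v-1)(m^2I-J)$. Consequently
$$M^2=vI\otimes(m^2I-J)+(vI-J)\otimes J=vm^2\,I\otimes I-J\otimes J,$$
as required.\qed

\subsection{The resulting orders}
\begin{thm}\label{main1}
Let $n$ be odd, and let $m=n^2$ or $m=3n^2$. Then there exist symmetric conference matrices of orders $5m^2+1$ and $17m^2+1$.
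\end{thm}
\begin{proof}
The Paley cores of orders $5$ and $17$ settle the case $m=1$. They have $4$-splittings by Propositions~\ref{matching} and~\ref{seventeen}. For $m>1$ apply Theorems~\ref{four} and~\ref{product}.
\end{proof}

\begin{thm}\label{main2}
Let $q\equiv3\pmod4$ be a prime power, let $j\geq1$, and let $v=w(q+1)+1$. A symmetric conference matrix of order $q^{2j}v+1$ exists in each of the following cases:
\begin{enumerate}
\item $w=1$ and there is a core of order $v$;
\item $q=7$ and $v=17$;
\item $v$ is a prime power, there is a weighing matrix of order $n$ and weight $w$ with $4n\mid q+1$, and $q$ exceeds a bound depending only on $n$.
\end{enumerate}
\end{thm}
\begin{proof}
In the three cases a core of order $v$ has a $(q+1)$-splitting by Propositions~\ref{matching}, \ref{seventeen} and~\ref{large}, respectively. For the bound in (3) note that $w\le n$. Now apply Theorems~\ref{qplusone} and~\ref{product}.
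\end{proof}

The orders announced in the introduction are
$$154=17\cdot3^2+1,\quad 406=5\cdot9^2+1,\quad 834=17\cdot7^2+1,\quad 1378=17\cdot9^2+1.$$

\section{Concluding Remarks}

The core of order $153$ has a short explicit description. Let $\gamma$ be a primitive element of $\F_9$. Put $A(a)=-1$ for $a\in\F_3$ and $A(a)=1$ for the other $a\in\F_9$. For $d=1,2,\dots,16$ let $\lambda(d)$ be, in this order,
$$0,\ 0,\ 0,\ 0,\ 3,\ 3,\ 1,\ 1,\ 2,\ 2,\ 2,\ 2,\ 3,\ 3,\ 1,\ 1.$$
Write $\eta_9$ and $\eta_{17}$ for the quadratic characters of $\F_9$ and $\F_{17}$. The rows and columns are indexed by $\F_{17}\times\F_9$, and
$$M\bigl((x,a),(y,b)\bigr)=
\begin{cases}
-\eta_9(a-b)&\text{if }x=y,\\
\eta_{17}(y-x)\,A\bigl(\gamma^{\lambda(y-x)}a-\gamma^{\lambda(x-y)}b\bigr)&\text{if }x\neq y.
\end{cases}$$

Theorem~\ref{main1} and cases (1) and (2) of Theorem~\ref{main2} give infinitely many orders unconditionally. Case (3) needs a pair of large prime powers $q$ and $w(q+1)+1$. As with the twin prime powers in Mathon's theorem, we cannot prove that there are infinitely many such pairs.

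Any further core of order $v$ with a $4$-splitting would give a whole series $vm^2+1$ as in Theorem~\ref{main1}. We do not know whether the Paley cores of orders $37$ and $41$ have one. A positive answer would decide the orders $334$ and $370$.

\end{document}
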